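\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\mF}{\mathbb{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mbf}{\mathbf}
\newcommand{\Cal}{\mathcal}
\newcommand{\lda}{\lambda}

\title{Commuting pairs and conjugacy classes in\\ maximal parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Evseev's formula for the number of unipotent
conjugacy classes in a maximal parabolic subgroup of a finite general linear
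group. We prove the formula in its most general form, which allows any
prescribed set of eigenvalues and any subgroup in the second diagonal block.
The orbit-counting lemma reduces it to a statement about one pair of commuting
operators, and that statement is obtained by counting a single set in two ways.
\end{abstract}

\section{Introduction}\label{intro}

Fix a prime power $q$. All vector spaces below are finite dimensional over
$\mF_q$. Given nonnegative integers $\mbf l=(l_1,\ldots,l_s)$, consider the
ring $M^{\mbf l}(q)$ of block upper triangular matrices whose diagonal blocks
have sizes $l_1,\ldots,l_s$. Its group of units $P^{\mbf l}(q)$ is a parabolic
subgroup of a general linear group. Write $\rho_{\mbf l}(q)$ for the number of
orbits of $P^{\mbf l}(q)$, acting by conjugation, on the nilpotent elements of
$M^{\mbf l}(q)$. This is also the number of unipotent conjugacy classes of
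$P^{\mbf l}(q)$.

Two cases have been studied particularly closely. The case
$\mbf l=(1^m)=(1,\ldots,1)$ is tied to Higman's question~\cite{Higman} whether
the number of conjugacy classes of a unitriangular group is polynomial in $q$.
In the case $\mbf l=(k,m)$, S.H.~Murray~\cite{Murray1} showed that
$\rho_{\mbf l}(q)$ is independent of $q$ if $\min(k,m)\le 5$.
A.~Evseev~\cite{Evseev} found a formula for $\rho_{(k,m)}(q)$ that links the two
cases. We state it in his notation.

A \emph{class} $\Cal Y$ consists of all endomorphisms of vector spaces whose
eigenvalues in $\overline{\mF}_q$ lie in some prescribed set. The nilpotent
endomorphisms form a class $\Cal N$, and the invertible ones form another. Let
$c(k,\Cal Y)$ be the number of similarity classes of $k\times k$ matrices in
$\Cal Y$. Thus $c(k,\Cal N)=p(k)$, the number of partitions of $k$.

By a \emph{flag} $\mbf W$ in a space $W$ we mean a chain of subspaces
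$$
W\ge W_1\ge W_2\ge\cdots\ge W_r>0 \qquad (r\ge 0),
$$
in which repetitions are allowed. Its \emph{type} is the partition
$(\dim W_1,\ldots,\dim W_r)$, and we put $|\mbf W|=\sum_i\dim W_i$. Let
$\Cal P^m_j$ be the set of partitions of $j$ into parts of size at most $m$.
For $\lda\in\Cal P^m_j$, choose a flag of type $\lda$ in $\mF_q^m$, and let
$\kappa^m_\lda(\Cal Y)$ be the number of orbits of its stabiliser in
$\GL_m(q)$ on the set of endomorphisms in $\Cal Y$ that preserve the flag.

\begin{thm}[{\cite[Theorem 1.1]{Evseev}}]\label{par}
For every class $\Cal Y$ and all positive integers $k$ and $m$,
$$
\kappa^{k+m}_{(k)}(\Cal Y)=
\sum_{j=0}^k c(k-j,\Cal Y)\sum_{\lda\in\Cal P^m_j}\kappa^m_\lda(\Cal Y).
$$
In particular,
$\rho_{(k,m)}(q)=\sum_{j=0}^k p(k-j)\sum_{\lda\in\Cal P_j^m}\kappa^m_\lda(\Cal N)$.
\end{thm}

The main theorem of~\cite{Evseev} is more general. Let $W$ be a space of
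dimension $m$, let $G\le\GL(W)$, and let $A\subseteq\End(W)\cap\Cal Y$ be closed
under conjugation by $G$. The group
$$
G^{(k)}=\left\{\begin{pmatrix}x&b\\0&y\end{pmatrix}:
x\in\GL_k(q),\ b\in\Hom(W,\mF_q^k),\ y\in G\right\}
$$
acts by conjugation on the set
$$
A^{(k)}_{\Cal Y}=\left\{\begin{pmatrix}x&b\\0&y\end{pmatrix}:
x\in\End(\mF_q^k)\cap\Cal Y,\ b\in\Hom(W,\mF_q^k),\ y\in A\right\}.
$$
Denote the number of orbits by $\gamma(G^{(k)},A^{(k)}_{\Cal Y})$. Let
$\xi_\lda(G,A)$ be the number of $G$-orbits on the set of all $(\mbf W,y)$ such
that $\mbf W$ is a flag of type $\lda$ in $W$ and $y\in A$ preserves $\mbf W$.

\begin{thm}[{\cite[Theorem 6.2]{Evseev}}]\label{gen}
For all $\Cal Y$, $G$ and $A$ as above and all $k\ge 0$,
$$
\gamma\bigl(G^{(k)},A^{(k)}_{\Cal Y}\bigr)=
\sum_{j=0}^k c(k-j,\Cal Y)\sum_{\lda\in\Cal P^m_j}\xi_\lda(G,A).
$$
\end{thm}

Our purpose is to give a simpler proof of these theorems. The original proof
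works with orbits throughout. It factors out the action of the unipotent
radical, and it dualises the quotient by means of Brauer's theorem on the orbits
in a dual module and a dimension formula that comes from the rational canonical
form. It then proceeds by induction through a family of quiver representations,
keeping track of a growing flag, of its stabiliser and of compatible systems of
orbit representatives.

We apply the orbit-counting lemma at the outset instead. An element of $G$ and
an element of $A$ fixed by it are then merely two commuting operators, which
stay fixed and play the same role. The group $G$ drops out of the induction, and
the quantity to be computed depends on one subspace rather than on a flag. It
satisfies a recurrence (Lemma~\ref{rec}) whose proof needs only the rank--nullity
and orbit--stabiliser theorems. None of the tools listed in the previous
paragraph is required.

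\begin{remark}
Two ideas are retained from~\cite{Evseev}: the trace form is used to reverse the
direction of the off-diagonal block (Proposition~5.2 there), and the resulting
maps are sorted by their images (Lemma~6.1 there). Counting classes through
commuting pairs is a standard device; for parabolic subgroups see, for example,
S.M.~Goodwin and G.~R\"ohrle~\cite{GR}. The first of our two counts is a matrix
form of the known identity
$\dim\Ext^1(U,V)=\dim\Hom(U,V)+\dim\Hom(V,U)$ for finite dimensional
$\mF_q[t_1,t_2]$-modules; compare W.~Crawley-Boevey~\cite[Lemma 1]{CB}. The only
other proof we are aware of is due to Murray~\cite{Murray2}. It goes through
irreducible representations and, as noted in~\cite{Evseev}, yields
Theorem~\ref{par} for the class of invertible endomorphisms. No result from
these papers is assumed below.
\end{remark}

For completeness, we also derive the two consequences of the formula that are
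stated in the introduction of~\cite{Evseev}.

\begin{cor}[{\cite[Theorems 1.2 and 1.3]{Evseev}}]\label{rel}
Let $k$ and $m$ be positive integers, and put $n=m(m-1)/2$. There are integers
$a_j$, depending only on $m$, and integers $a_{kj}$, depending only on $k$ and
$m$, such that
$$
\rho_{(1^m)}(q)=\sum_{j=0}^n a_j\,\rho_{(j,m)}(q)
\quad\text{and}\quad
\rho_{(k,l_1,\ldots,l_s)}(q)=\sum_{j=0}^n a_{kj}\,\rho_{(j,l_1,\ldots,l_s)}(q)
$$
for all $q$ and all nonnegative integers $l_1,\ldots,l_s$ with sum $m$.
\end{cor}

Section~\ref{lifts} contains the recurrence and its solution. In
Section~\ref{orbits} we average over $G$ and obtain Theorems~\ref{gen}
and~\ref{par}. Corollary~\ref{rel} is deduced in Section~\ref{relations}.

\bigskip
\noindent\textit{Notation and standard facts}
\nopagebreak
\begin{itemize}
\item $\gamma(H,X)$ denotes the number of orbits of a finite group $H$ on a
finite set $X$; the \emph{orbit-counting lemma} states that
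$$
\gamma(H,X)=\frac{|\{(h,x)\in H\times X: h\text{ fixes }x\}|}{|H|};
$$
\item an endomorphism \emph{preserves} a flag if it maps each member of the flag
into itself;
\item a block triangular matrix lies in a given class if and only if its
diagonal blocks do, since its characteristic polynomial is the product of theirs;
\item the unique endomorphism of the zero space lies in every class, and
$\Cal P_0^m$ consists of the empty partition.
\end{itemize}

\section{Lifts of commuting pairs}\label{lifts}

Fix two classes $\Cal Y_1$ and $\Cal Y_2$. By a \emph{pair} on a vector space we
shall mean two commuting endomorphisms $\mbf x=(x_1,x_2)$ of that space with
$x_1\in\Cal Y_1$ and $x_2\in\Cal Y_2$. Fix also a pair $\mbf y=(y_1,y_2)$ on $W$.
A subspace or a flag is \emph{invariant} if both $y_1$ and $y_2$ preserve it.
The restriction of $\mbf y$ to an invariant subspace is again a pair, and we
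denote it by the same letters.

Let $U\le W$ be invariant, and let $k\ge0$. Let $L_k(U)$ be the set of pairs
$(z_1,z_2)$ on $\mF_q^k\oplus U$ of the form
\begin{equation}\label{lift}
z_i=\begin{pmatrix}x_i&b_i\\0&y_i\end{pmatrix}\qquad(i=1,2).
\end{equation}
We call them \emph{lifts} of $\mbf y$. Let $K_k(U)$ be the group of invertible
maps of the form $\left(\begin{smallmatrix}*&*\\0&I\end{smallmatrix}\right)$ on
the same space, so that $|K_k(U)|=|\GL_k(q)|\,q^{k\dim U}$. Put
$$
e_k(U)=\frac{|L_k(U)|}{|K_k(U)|},
$$
and put $e_k(U)=0$ for $k<0$. Note that $e_k(0)$ is the number of pairs on
$\mF_q^k$ divided by $|\GL_k(q)|$; it does not depend on $\mbf y$.

\begin{lem}\label{rec}
For every invariant subspace $U$ and every $k\ge0$,
$$
e_k(U)=\sum_{U'\le U}e_{k-\dim U'}(U'),
$$
where $U'$ runs through the invariant subspaces of $U$.
\end{lem}

\begin{proof}
Let $V=\mF_q^k$, and let $T$ be the set of all $(\mbf x,s)$ such that $\mbf x$
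is a pair on $V$ and $s\in\Hom(V,U)$ satisfies $sx_i=y_is$ for $i=1,2$. We show
that each side is equal to $|T|/|\GL(V)|$.

First fix $\mbf x$. The matrices~\eqref{lift} commute if and only if $(b_1,b_2)$
lies in the kernel of the linear map $\beta:\Hom(U,V)^2\to\Hom(U,V)$ given by
$$
\beta(b_1,b_2)=(x_1b_2-b_2y_1)-(x_2b_1-b_1y_2).
$$
The form $(s,b)\mapsto\tr(sb)$ identifies $\Hom(V,U)$ with the dual of
$\Hom(U,V)$, and
$$
\tr\bigl(s\,\beta(b_1,b_2)\bigr)=
\tr\bigl((sx_1-y_1s)b_2\bigr)-\tr\bigl((sx_2-y_2s)b_1\bigr).
$$
So $(\mbf x,s)\in T$ if and only if $s$ annihilates the image of $\beta$. If
$n=k\dim U$ and $\beta$ has rank $r$, there are $q^{n-r}$ such maps $s$, while
the kernel of $\beta$ has $q^{2n-r}$ elements. Summing over $\mbf x$, we get
$|L_k(U)|=q^n|T|$, that is, $e_k(U)=|T|/|\GL(V)|$.

Now fix $s$ instead. If it occurs in $T$, its image is an invariant subspace of
$U$ of dimension at most $k$. Let $U'$ be any such subspace, let $d=\dim U'$, and
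identify $V$ with $\mF_q^{k-d}\oplus U'$. Let $\pi:V\to U'$ be the projection.
The pairs $\mbf x$ with $(\mbf x,\pi)\in T$ are precisely the elements of
$L_{k-d}(U')$. The group $\GL(V)$ acts on $T$ by
$g\cdot(\mbf x,s)=(g\mbf xg^{-1},sg^{-1})$. It permutes the surjections
$V\to U'$ transitively, and the stabiliser of $\pi$ is $K_{k-d}(U')$. Hence the
number of $(\mbf x,s)\in T$ with $s(V)=U'$ is
$$
\frac{|\GL(V)|}{|K_{k-d}(U')|}\,|L_{k-d}(U')|=|\GL(V)|\,e_{k-d}(U').
$$
Summing over $U'$ completes the proof.
\end{proof}

\begin{prop}\label{flags}
For every invariant subspace $U$ and every integer $k$,
$$
e_k(U)=\sum_{\mbf W}e_{k-|\mbf W|}(0),
$$
where $\mbf W$ runs through the invariant flags in $U$.
\end{prop}

\begin{proof}
Only the finitely many flags with $|\mbf W|\le k$ contribute, and both sides
vanish if $k<0$. For $k\ge0$ we use induction on $k$ and Lemma~\ref{rec}. The
term $U'=0$ of the lemma is the contribution of the empty flag. If $U'\ne0$,
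then by the inductive hypothesis $e_{k-\dim U'}(U')$ is the total contribution of
the flags with $W_1=U'$.
\end{proof}

\section{Counting orbits}\label{orbits}

\begin{proof}[Proof of Theorem~\ref{gen}]
Let $\Cal Y_1$ be the class of invertible endomorphisms, and let
$\Cal Y_2=\Cal Y$. Let $\Pi$ be the set of commuting $(y_1,y_2)\in G\times A$.
For $\mbf y\in\Pi$, write $e_k^{\mbf y}(W)$ for the number $e_k(W)$ attached to
$\mbf y$, and let $f_\lda(\mbf y)$ be the number of flags of type $\lda$ in $W$
preserved by $y_1$ and $y_2$. The orbit-counting lemma gives
\begin{gather*}
\gamma\bigl(G^{(k)},A^{(k)}_{\Cal Y}\bigr)
=\frac1{|G|}\sum_{\mbf y\in\Pi}e_k^{\mbf y}(W),\\
c(j,\Cal Y)=e_j(0),\qquad
\xi_\lda(G,A)=\frac1{|G|}\sum_{\mbf y\in\Pi}f_\lda(\mbf y).
\end{gather*}
For the first equality, note that the commuting
$(z_1,z_2)\in G^{(k)}\times A^{(k)}_{\Cal Y}$ are exactly the lifts to
$\mF_q^k\oplus W$ of the elements of $\Pi$, and that $|G^{(k)}|=|G|\,|K_k(W)|$.
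For the last, note that $y_1\in G$ fixes $(\mbf W,y_2)$ if and only if it
preserves $\mbf W$ and commutes with $y_2$.

Grouping the flags in Proposition~\ref{flags} by type, we obtain
$$
e_k^{\mbf y}(W)=\sum_{j=0}^k c(k-j,\Cal Y)\sum_{\lda\in\Cal P_j^m}f_\lda(\mbf y).
$$
Sum over $\mbf y\in\Pi$ and divide by $|G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{par}]
Take $W=\mF_q^m$, $G=\GL(W)$ and $A=\End(W)\cap\Cal Y$. Then
$G^{(k)}=P^{(k,m)}(q)$ and $A^{(k)}_{\Cal Y}=M^{(k,m)}(q)\cap\Cal Y$, so the
left-hand side in Theorem~\ref{gen} is $\kappa_{(k)}^{k+m}(\Cal Y)$. Since $G$
is transitive on the flags of type $\lda$, we have
$\xi_\lda(G,A)=\kappa_\lda^m(\Cal Y)$.
\end{proof}

\begin{remark}
For $k=1$, $\Cal Y=\Cal N$ and $A=\{0\}$, Theorem~\ref{gen} says that every
subgroup of $\GL(W)$ has as many orbits on hyperplanes as on lines. If $m\ge3$,
no $\GL(W)$-equivariant bijection between lines and hyperplanes exists, since
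the stabiliser of a line fixes no hyperplane. The usual proof of this special
case combines the orbit-counting lemma with the equality of row rank and column
rank. The proof above rests on the same two facts.
\end{remark}

\section{Linear relations}\label{relations}

The following argument condenses Section~7 of~\cite{Evseev} and uses the same
generating functions as the appendix to that paper by Evseev and G.~Wellen.

\begin{proof}[Proof of Corollary~\ref{rel}]
In Theorem~\ref{gen}, take $\Cal Y=\Cal N$ and $G=P^{\mbf l}(q)$, and let $A$ be
the set of nilpotent elements of $M^{\mbf l}(q)$. Then the left-hand side is
$\gamma_k:=\rho_{(k,l_1,\ldots,l_s)}(q)$. Let $J=\{1,\ldots,m-1\}$, and regard
each subset of $J$ as a partition with distinct parts. Repeated members of a
flag, and members equal to $W$, impose no further conditions. So
$\xi_\lda(G,A)=\xi_S(G,A)$, where $S$ is the set of parts of $\lda$ that are less
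than $m$. The partitions $\lda$ giving a particular $S$ have generating function
$(1-t^m)^{-1}\prod_{i\in S}t^i/(1-t^i)$. Therefore
$\sum_{k\ge0}\gamma_kt^k=u(t)h(t)$, where
$$
u(t)=\frac{\sum_{j\ge0}p(j)t^j}{\prod_{i=1}^m(1-t^i)},\qquad
h(t)=\sum_{S\subseteq J}\xi_S(G,A)\prod_{i\in S}t^i
\prod_{i\in J\setminus S}(1-t^i).
$$
The series $u$ is a unit of $\mZ[[t]]$ that depends only on $m$, and $h$ is a
polynomial of degree at most $n$. Hence each coefficient of
$h=u^{-1}\sum_k\gamma_kt^k$ is an integer linear combination of
$\gamma_0,\ldots,\gamma_n$, with multipliers independent of $q$ and $\mbf l$. The
same is then true of each coefficient of $uh$, which gives the second relation.
It is also true of $h(1)=\xi_J(G,A)$. For $\mbf l=(m)$ this number is
$\rho_{(1^m)}(q)$, and the first relation follows.
\end{proof}

\end{document}
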